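# Index codes are lists of network codes: a short proof of the Effros–El Rouayheb–Langberg theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effros, El Rouayheb and Langberg reduced network coding to index coding, preserving the block length and the error probability of arbitrary nonlinear codes. We give a short proof. Make each node of the network a receiver that has what the node reads and wants what the node writes. An index code is then a list of network codes with a rule for selecting one. It succeeds on source values $x$ and edge values $y$ exactly when the selected code delivers $x$ with transcript $y$. Each code has only one transcript on $x$, which gives one direction. Renaming the edge symbols of a single code produces every transcript, which gives the other.

## 1. Previous work and what is new

El Rouayheb, Sprintson and Georghiades [2] reduced network coding to index coding for linear codes. Effros, El Rouayheb and Langberg [1, Theorem 1] proved the reduction for all codes, demands, capacities, block lengths and error probabilities. Theirs is the simplest proof of the full statement that I know. It verifies three kinds of decoder in one direction. In the other it uses an auxiliary receiver, an injectivity claim, an averaging claim built on that claim, and an induction through the network. Later work extends the reduction to secure codes [6] and to codes with link errors [7]. There is a textbook treatment in [8, Chapter 10].

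Short arguments are known for a special case: zero error, multiple unicast and a common alphabet. Riis [3] treated this case through guessing games, where a public message selects one strategy from a list. Gadouleau [4, Lemma 2 and Theorem 1] showed that the translates of one strategy suffice. Covering by translates also appears in Alon et al. [5].

**What is new** is a proof of the full theorem in which both directions follow at once from one exact description of when an index code succeeds (the Lemma in Section 3). That description is obtained by comparing two definitions. The injectivity claim, the simulation induction and the case-by-case verification of decoders all disappear. No outside result is used.

The theorem is not new, and the two code conversions are those of [1, 2]. I take the ideas of lists and translates from [3, 4, 5] and apply them directly to network codes with errors. I recall that the auxiliary receiver is already dropped in the line of work [6, 7], and I claim no novelty for dropping it.

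## 2. Definitions and statement

The model is that of [1], with the encoding functions at each node grouped into one function.

**Network coding.** An instance $\mathcal I$ is a directed acyclic graph $(V,E)$ with edge capacities $c_e$ and disjoint sets $S,T\subseteq V$ of sources and terminals. Sources have no incoming edges and terminals have no outgoing edges. Each terminal demands a set of sources. Each node $v$ *reads* a set $H(v)$ and *writes* a set $W(v)$, both contained in $S\cup E$:

- $H(v)$ is $\{v\}$ if $v$ is a source, and otherwise the set of edges entering $v$.
- $W(v)$ is the set of sources demanded by $v$ if $v$ is a terminal, and otherwise the set of edges leaving $v$.

Fix rates $R=(R_s)_{s\in S}$ and a block length $n$. As in [1], the alphabet sizes $2^{nR_s}$ and $2^{nc_e}$ are assumed to be integers. Put
$$X=\prod_{s\in S}\mathbb Z_{2^{nR_s}},\qquad Y=\prod_{e\in E}\mathbb Z_{2^{nc_e}}.$$
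For $z=(x,y)\in X\times Y$ and $J\subseteq S\cup E$, let $z_J$ denote the coordinates of $z$ in $J$.

A *network code* $f$ gives each node $v$ an arbitrary function $f_v$ from values on $H(v)$ to values on $W(v)$. Its operation is described by the equations
$$f_v\bigl(z_{H(v)}\bigr)=z_{W(v)}.\tag{1}$$
Given $x$, the equations for $v\notin T$, read in topological order, specify each edge symbol once in terms of earlier symbols. Their unique solution $y=\operatorname{tr}_f(x)$ is the *transcript* of $f$ on $x$. The code *succeeds on $x$* if $z=(x,\operatorname{tr}_f(x))$ also satisfies (1) for all $v\in T$.

Let $p(f)$ be the probability that $f$ succeeds on a uniform $x\in X$. The instance is *$(\varepsilon,R,n)$-feasible* if $p(f)\ge1-\varepsilon$ for some $f$.

**Index coding.** An instance $\hat{\mathcal I}$ consists of messages and receivers. Each receiver *has* some messages and *wants* some messages. At rates $\hat R$ and block length $n$, the messages are independent, and message $i$ is uniform over $2^{n\hat R_i}$ values.

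An *index code* of broadcast rate $\hat c_B$ has an encoder, which maps the messages to one of $2^{n\hat c_B}$ broadcast values. Each receiver has a decoder, which maps the broadcast and the messages it has to an estimate of the messages it wants. The code *succeeds* when all estimates are correct. The instance is *$(\varepsilon,\hat R,\hat c_B,n)$-feasible* if some such code succeeds with probability at least $1-\varepsilon$.

**Theorem** ([1, Theorem 1]). *From any network coding instance $\mathcal I$ one can efficiently construct an index coding instance $\hat{\mathcal I}$ and a broadcast rate $\hat c_B$ such that, for all $R$, $n$ and $\varepsilon\ge0$,*
$$\mathcal I\text{ is }(\varepsilon,R,n)\text{-feasible}\iff\hat{\mathcal I}\text{ is }(\varepsilon,\hat R,\hat c_B,n)\text{-feasible}.$$
*Here $\hat R$ is efficiently computable from $R$, and the corresponding codes can be efficiently constructed from one another.*

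## 3. Proof

**The instance.** The messages of $\hat{\mathcal I}$ are indexed by $S\cup E$. The receivers are the nodes: $v$ has $H(v)$ and wants $W(v)$. As in [1], put
$$\hat R=\bigl((R_s)_{s\in S},(c_e)_{e\in E}\bigr),\qquad \hat c_B=\sum_{e\in E}c_e,$$
so $\hat c_B$ is an integer when the capacities are. A tuple of messages is now a pair $(x,y)\in X\times Y$. There are $2^{n\hat c_B}=|Y|$ broadcast values, and we identify them with the elements of $Y$.

Once the broadcast $\sigma$ is fixed, the decoder of $v$ is a function $f^\sigma_v$ from values on $H(v)$ to values on $W(v)$. An index code is therefore the same thing as a list $(f^\sigma)_{\sigma\in Y}$ of network codes, together with an encoder that selects one of them for each $(x,y)$.

**Lemma.** *An index code succeeds on $(x,y)$ if and only if the selected network code has transcript $y$ on $x$ and succeeds on $x$.*

*Proof.* Receiver $v$ is correct exactly when $z=(x,y)$ satisfies equation (1) at $v$ for the selected code. By definition, these equations for $v\notin T$ say that $y$ is the transcript. Those for $v\in T$ then say that the code succeeds on $x$. ∎

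**From an index code to a network code.** Take an index code with success probability $\hat p$, and fix $x$. By the Lemma, every $y$ for which it succeeds on $(x,y)$ is the transcript of some $f^\sigma$ that succeeds on $x$. Hence
$$\#\{y:\text{the index code succeeds on }(x,y)\}\;\le\;\#\{\sigma: f^\sigma\text{ succeeds on }x\}.$$
Divide by $|Y|$ and average over $x$:
$$\hat p\;\le\;\frac1{|Y|}\sum_{\sigma\in Y}p(f^\sigma).\tag{2}$$
So $p(f^\sigma)\ge\hat p$ for some $\sigma$.

**From a network code to an index code.** Take a network code $f$. Let $f+\sigma$ be $f$ with its edge symbols renamed: the tail of each edge $e$ adds $\sigma_e$ before sending, and the head subtracts $\sigma_e$ on receipt. This code succeeds on the same inputs as $f$, and its transcript is $\operatorname{tr}_f(x)+\sigma$.

Use the list $(f+\sigma)_{\sigma\in Y}$, and on $(x,y)$ select $\sigma=y-\operatorname{tr}_f(x)$. The selected code has transcript $y$. By the Lemma, the index code succeeds exactly when $f$ succeeds on $x$, so $\hat p=p(f)$. This proves the equivalence.

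**Efficiency.** The instance, $\hat R$ and $\hat c_B$ are read directly from $\mathcal I$ and $R$.

In the index code built from $f$, the encoder runs $f$ once and makes one subtraction per edge. Decoder $v$ calls $f_v$ once and makes one addition or subtraction per incident edge.

The network code built from an index code consists of the given decoders with the input $\sigma$ fixed, so it is no more costly than they are. By (2), every $\sigma$ works when $\varepsilon=0$, and a uniformly random $\sigma$ has expected error at most $\varepsilon$ in general. The best $\sigma$ is found deterministically by running each $f^\sigma$ on each $x$. This takes $|X||Y|$ runs, one per entry of the given encoder's table. Thus, for codes given as tables, both conversions are exact, deterministic and polynomial in the size of the index code. ∎

## 4. Comparison with the original proof

**The proof also covers the exact instance of [1].** That instance differs from ours in two ways.

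First, each non-terminal receiver is split into one receiver per outgoing edge, all with the same side information. This only splits a decoder into its coordinates.

Second, there is an auxiliary receiver $\hat t_{all}$ that has $x$ and wants $y$. Ignoring it cannot lower the success probability, so (2) still holds. In the code built from $f$, it always decodes correctly by outputting $\sigma+\operatorname{tr}_f(x)$.

**What has been removed.** The table refers to the arXiv version of [1]. I have not made a line-by-line comparison with [6, 7, 8].

| Step in [1] | Here |
|---|---|
| Three kinds of receiver, including $\hat t_{all}$ | One receiver per node, with that node's inputs and outputs |
| Claim 1: for each $x$, the encoder is injective on the successful $y$ | Not needed; nothing is proved about the given encoder |
| Claim 2: by Claim 1, a random $\sigma$ is often the encoding of a successful $y$ | The direct count (2) |
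| Induction showing that the simulated edge symbols equal the edge messages | Not needed; both are governed by the same equations (1) |
| Construction and verification of three kinds of decoder | Renaming of edge symbols, then the same Lemma |

The saving comes from counting on the other side. The original proof bounds from below the number of broadcasts that the encoder uses, which requires injectivity. We bound from above the number of $y$ on which the decoders can be correct, which requires only that a network code has one transcript. Acyclicity enters once, in the definition of the transcript, where [1] needs it too.

Both directions hold separately for each $x$. The same proof therefore works for any joint distribution of the sources, provided the edge messages are uniform and independent of them.

## Appendix. A limit on the meaning of "efficiently"

This appendix is not used in the proof. The paper [1] does not specify how codes are represented, and it shows only that a good $\sigma$ exists. Section 3 also says how to find one. One might ask for more: an exact deterministic conversion in polynomial time when $\varepsilon>0$ and the index code is given by circuits. Neither our instance nor that of [1] allows this unless $\mathrm P=\mathrm{NP}$.

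**Proposition.** *Suppose a deterministic polynomial-time algorithm, given $\mathcal I$ and circuits for an index code for $\hat{\mathcal I}$, always outputs circuits for a network code with at least the same success probability. Then $\mathrm P=\mathrm{NP}$.*

*Proof.* We decide whether a graph $\Gamma$ with $k$ vertices, none isolated, is 3-colourable. The network is a standard colouring gadget (cf. [9]).

Take $n=1$ and one source holding two bits $x$. The source has a one-bit edge to a node for each vertex of $\Gamma$. For each edge $uv$ of $\Gamma$, a terminal demands $x$ and has one-bit edges from $u$ and $v$. Add an edge $d$ of $2k$ bits from the source to a terminal that demands nothing.

Suppose a network code has $p(f)>1/2$. Then it succeeds on some three values of $x$. On these values, the bit sent to any vertex $u$ is nonconstant, since a neighbour's bit alone cannot distinguish three values. So that bit singles out one of the three. Adjacent vertices single out different values, since otherwise their terminal would confuse the other two. Hence $\Gamma$ is 3-colourable.

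Now read each symbol $w$ of $d$ as an assignment of a linear form on $\mathbb F_2^2$ to every vertex. Define a network code $g^w$, which sends $0$ on $d$, as follows.

- If $w$ is a proper colouring by the three nonzero forms, each vertex receives and forwards its form evaluated at $x$. Every terminal can solve for $x$, so $p(g^w)=1$.
- Otherwise each vertex receives and forwards the first bit of $x$, and the terminals guess $0$ for the second. Then $p(g^w)=1/2$.

Take the index code with list $f^\sigma=g^{\sigma_d}+\sigma$ and encoder $\sigma=y-\operatorname{tr}_{g^{y_d}}(x)$. Its circuits can be built in polynomial time. Since $\sigma_d=y_d$, the selected code has transcript $y$. In particular $\hat t_{all}$, if present, can decode. By the Lemma, $\hat p$ is the average of $p(g^w)$ over $w$, which exceeds $1/2$ if $\Gamma$ is 3-colourable.

The algorithm's output therefore has success probability above $1/2$ if and only if $\Gamma$ is 3-colourable. Running that output on the four values of $x$ decides which case holds. ∎
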